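\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Anosov flows on finite covers via bicontact plugs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a mapping class of a surface with boundary is the first return map of a Legendrian Reeb vector field exactly when it preserves a framing. We then glue the resulting bicontact plugs along arbitrary fiber-preserving maps, at the cost of a finite cover. A closed surface bundle with reducible monodromy virtually carries a transitive Anosov flow, provided that the monodromy has a pseudo-Anosov component and that the rational Euler class of the fibration vanishes on the hyperbolic pieces. The last condition is automatic in genus two. No condition is imposed on the periodic components or on the twisting along the reducing curves.
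\end{abstract}

\maketitle

\section{Introduction}

Most known Anosov flows in dimension three come from cutting and pasting, as in the work of Franks--Williams \cite{FW}, Handel--Thurston \cite{HT}, Goodman \cite{Goo} and B\'eguin--Bonatti--Yu \cite{BBY}. Contact geometry offers a way to certify hyperbolicity locally. Mitsumatsu \cite{Mit} and Eliashberg--Thurston \cite{ET} placed an Anosov flow with orientable foliations in the intersection of two contact structures of opposite signs. Hozoori \cite{Hoz} proved that such an intersection is Anosov whenever one structure contains a Reeb field of the other. The pair is then called \textbf{strongly adapted}, and that field is its \textbf{Legendrian Reeb field}.

Pinsky and Salmoiraghi \cite{PS} used this criterion to build plugs on surface bundles. They fix a vector field $V$ with singularities of non-positive index, remove the singularities, and consider the group $\Lambda_C$ generated by Dehn twists along a family $C$ of non-separating curves transverse to $V$. Their main theorem realizes each $f\in\Lambda_C$ as the return map of a Legendrian Reeb field, and embeds the supported flow in an Anosov flow on a closed manifold. Their gluing maps are chosen to match the boundary orbits.

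We first determine which monodromies occur. Let $\Sigma$ be a compact connected oriented surface with $\partial\Sigma\neq\emptyset$ and $\chi(\Sigma)<0$, and let $M_f$ be the mapping torus of a mapping class $f$. Call $f$ \textbf{framed} if it preserves the homotopy class of a nowhere vanishing vector field. Equivalently, the Euler class $e\in H^2(M_f;\Z)$ of the tangent planes to the fibers is zero. Call $f$ \textbf{rationally framed} if $e$ is torsion.

\begin{theorem}[Characterization of bundle plugs]\label{thm:A}
The manifold $M_f$ carries a strongly adapted bicontact structure whose Legendrian Reeb field is tangent to the boundary and transverse to the fibers if and only if $f$ is framed. In that case there are infinitely many such structures with quasi-transverse periodic boundary, each of which extends to a closed manifold and supports a transitive Anosov flow there.
\end{theorem}

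Every element of $\Lambda_C$ is framed. So is the monodromy of every fibered knot in $S^3$, whereas in each genus $g\ge2$ there are mapping classes that are not even rationally framed (Section~\ref{sec:examples}).

The proof of Theorem~\ref{thm:A} is short. Our main result concerns closed bundles, where Stokes' theorem forbids a Reeb field transverse to the fibers. We cut such a bundle into its JSJ pieces and cover them by plugs. The gluing maps are now prescribed, and they need not match any boundary orbits.

\begin{theorem}[Virtual gluing theorem]\label{thm:B}
Let $M$ be the mapping torus of a reducible mapping class of a closed oriented surface. Suppose that the mapping class has at least one pseudo-Anosov component, and that all its pseudo-Anosov components are rationally framed. Then some finite cover of $M$ is a union of strongly adapted bundle plugs, and carries a transitive Anosov flow with orientable foliations.
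\end{theorem}

There is no hypothesis on the periodic components or on the twist coefficients. The latter may be zero, small, or of mixed signs.

\begin{corollary}\label{cor}
Each of the following manifolds has a finite cover carrying a transitive Anosov flow.
\begin{enumerate}
\item The mapping torus of any reducible mapping class in genus two with a pseudo-Anosov component.
\item The mapping torus of a reducible mapping class in any genus, if it has pseudo-Anosov components and none of them has eigenvalue $1$ on the first homology of its capped-off subsurface.
\item The union of the exteriors of two non-trivial fibered knots in $S^3$, one of them hyperbolic, along any gluing map that matches the longitudes.
\end{enumerate}
\end{corollary}

B\'eguin, Bonatti, Ma and Yu \cite{BBMY} construct Anosov flows on closed bundles whose monodromies lie in an explicit semigroup. They also record Potrie's question whether closed hyperbolic $3$-manifolds virtually carry Anosov flows. Theorem~\ref{thm:B} addresses the same question for mixed manifolds, that is, toroidal manifolds with a hyperbolic JSJ piece.

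Barthelm\'e, Salmoiraghi and Tsang \cite{BST} observe that the monodromy of a Birkhoff section for a Legendrian Reeb field preserves a line field up to homotopy. This is the easy direction of Theorem~\ref{thm:A}. In genus at least five they reach other framed monodromies by surgery, using the generation theorem of Calderon and Salter \cite{CS}. They also discuss Reeb fields that cross the fibers in opposite directions on different pieces, a feature of our flows too. The use of finite covers to mix structures with different Euler classes is close in spirit to work of Liu \cite{Liu}.

The natural strongest form of Theorem~\ref{thm:B} would say that every closed mixed manifold virtually carries an Anosov flow. We do not prove this. All such manifolds virtually fiber \cite{PW}, so what remains is to remove the framing hypothesis. We also do not study almost equivalence with geodesic flows, which is a further conclusion in \cite{PS}.

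The proof of Theorem~\ref{thm:B} runs as follows. Two plugs glue if a certain cohomology class on their boundary tori agrees. In finite covers of a hyperbolic piece we can perturb this class on a few boundary tori (Lemma~\ref{lem:three}), and reverse it on a single one (Lemma~\ref{lem:reverse}). With these two operations we make each class occur equally often on the two sides of each JSJ torus. The plugs can then be assembled into a closed cover.

\section{Bicontact structures and rotating pairs}

Manifolds are oriented and contact structures are co-oriented. We use the following result, stated for the orientation opposite to that in \cite{Hoz}.

\begin{theorem}[{Hozoori \cite[Theorem A]{Hoz}}]\label{thm:Hoz}
Let $\alpha$ be a negative contact form on a closed $3$-manifold, and let $\xi_+$ be a positive contact structure containing the Reeb field of $\alpha$. Then any non-vanishing vector field in $\ker\alpha\cap\xi_+$ is Anosov, with orientable foliations.
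\end{theorem}

A \textbf{multivalued} complex $1$-form is one that is defined locally up to multiplication by $m$-th roots of unity, for some $m$. It becomes single-valued on a finite cover.

\begin{definition}
A \textbf{rotating pair} $(\alpha,\sigma)$ consists of a negative contact form $\alpha$, with Reeb field $R$, and a multivalued complex $1$-form $\sigma$, such that $\sigma(R)=0$ and $\re(e^{i\vartheta}\sigma)$ is a positive contact form for every constant $\vartheta$.
\end{definition}

\begin{proposition}\label{prop:anosov}
Let $(\alpha,\sigma)$ be a rotating pair on a closed connected manifold $M$, with $\sigma$ single-valued. Then $(\alpha,\ker\re\sigma)$ supports a transitive Anosov flow with orientable foliations.
\end{proposition}

\begin{proof}
Define $X_\vartheta$ by $\iota_{X_\vartheta}\mathrm{vol}=\alpha\wedge\re(e^{i\vartheta}\sigma)$. These fields are Anosov by Theorem~\ref{thm:Hoz}, and $X_\pi=-X_0$. By structural stability there is a homeomorphism $h$, homotopic to the identity, that permutes the orbits of $X_0$ and reverses their direction.

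Suppose that $X_0$ is not transitive. Then it has an attractor $A\ne M$, with a connected trapping neighborhood $U$ that lies in its basin and is bounded by incompressible tori \cite{Bru}. The repeller $h(A)$ misses $U$. In the universal cover, let $\tilde U$ be a lift of $U$ and let $W\subset\tilde U$ be a weak unstable leaf over $A$. A lift $\tilde h$ moves points a bounded distance, and the connected set $\tilde h(W)$ lies beyond a single boundary plane $\Pi$ of $\tilde U$. Hence $W$ lies in a bounded neighborhood of $\Pi$, on which $\Z^2$ acts cocompactly. Since $W$ meets each foliation box in at most one plaque, it has at most quadratic growth. But weak unstable leaves grow exponentially.
\end{proof}

\section{Gluing plugs and their finite covers}

Give each torus an affine structure, and identify its cohomology classes with linear $1$-forms. For a finite cover $T'\to T$ we identify $H^1(T';\Q)$ with $H^1(T;\Q)$ by pull-back. A boundary torus has the boundary orientation, and a collar coordinate $v\le0$.

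\begin{definition}
A \textbf{plug} is a compact manifold $P$ bounded by tori, with a rotating pair that near each boundary torus $T$ has the form
\begin{equation}\label{eq:model}
\alpha=\rho-v\nu,\qquad \sigma=e^{2\pi i\int\rho}\,(dv+i\nu),
\qquad \rho,\nu\in H^1(T;\Q),\quad \nu\wedge\rho>0 .
\end{equation}
Here $\int\rho$ is any primitive of $\rho$. We call $\rho$ the \textbf{boundary class} on $T$.
\end{definition}

Near $T$ the Reeb field spans $\ker dv\cap\ker\nu$, so it is periodic. If $\sigma$ is single-valued and $\rho$ is $n$ times a primitive class, the supported flow has $2n$ closed orbits on $T$, parallel to $\ker\rho$. It crosses the annuli between them in alternating directions. Thus the boundary is quasi-transverse and periodic in the sense of \cite{PS}.

Finite covers of plugs are plugs, with the same boundary classes. The \textbf{negative} $(-\alpha,\bar\sigma)$ of a plug is a plug with boundary classes $-\rho$.

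The next lemma is a version of the gluing theorem of \cite{PS} for a prescribed gluing map.

\begin{lemma}\label{lem:glue}
Let $G\colon T_1\to T_2$ be an orientation-reversing affine isomorphism between boundary tori of plugs that matches their boundary classes. After composing $G$ with a translation and changing the pair in a thin collar of $T_2$, the rotating pairs glue.
\end{lemma}

\begin{proof}
Extend $v$ across the torus. After a translation that matches the phases, the pair is given by \eqref{eq:model} on both sides, with $\nu=\nu_-$ for $v\le0$ and $\nu=\nu_+=-G^*\nu_2$ for $v\ge0$. Both forms lie in the open half-plane $\{\nu\wedge\rho>0\}$.

Choose a path in this half-plane from $\nu_-$ to $\nu_+$, constant near its ends and with mean value $\nu_+$. Parametrize it as $\nu(v)$ on a short interval $[0,\delta]$, and set there
\[
\alpha=\rho-\int_0^v\nu(s)\,ds,\qquad \sigma=e^{2\pi i\int\rho}\big(C(v)\,dv+i\nu(v)\big),
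\]
where $C\ge1$ and $C=1$ near the ends. For small $\delta$ the form $\alpha$ is negative contact, and $\sigma$ annihilates its Reeb field. If $\beta=\re(e^{i\vartheta}\sigma)$, then
\[
\beta\wedge d\beta=dv\wedge\Big(2\pi C\,\nu\wedge\rho-\sin^2\big(\vartheta+2\pi\textstyle\int\rho\big)\,\nu\wedge\nu'\Big).
\]
This is positive if $C$ is large on the support of $\nu'$.
\end{proof}

Let $P$ be a JSJ piece of a closed irreducible manifold $M$, and consider a plug on a connected finite cover $P'\to P$. For $T\subset\partial P$, give each torus $T'$ over $T$ the weight $\deg(T'\to T)/\deg(P'\to P)$. The boundary classes, taken up to sign, then define a probability measure on $H^1(T;\Q)/\pm$, the \textbf{distribution over $T$}. A \textbf{mixture} over $P$ is a finite non-negative linear combination of plugs on finite covers of $P$. Its distributions are the corresponding linear combinations.

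\begin{lemma}[Assembly]\label{lem:assembly}
Suppose that there are non-zero mixtures over the JSJ pieces of $M$ whose distributions agree on the two sides of each JSJ torus. Then a finite cover of $M$ is a union of plugs and carries a transitive Anosov flow with orientable foliations.
\end{lemma}

\begin{proof}
The matching conditions are linear equations with rational coefficients, so we may take the weights to be rational. By Wilton--Zalesskii \cite[Theorem A]{WZ}, $\pi_1M$ induces the full profinite topology on the group of each piece. So there is a finite regular cover of $M$ whose piece $P^*$ over $P$ covers all the $P'$ in the mixture over $P$. Pull all these plugs back to $P^*$, which does not change their distributions. By regularity, all boundary tori over $T$, on either side, are copies of one cover $T^*\to T$.

For a plug of weight $w$, take $Kw/\deg(P^*\to P)$ copies of it and as many of its negative, where $K$ is a sufficiently divisible integer. For every class $\rho$, the number of tori over $T$ with boundary class $\rho$ is now the same on the two sides. Pair them, and glue by isomorphisms of covers using Lemma~\ref{lem:glue}. This gives a finite cover of $M$ with a rotating pair. Pass to a connected finite cover on which $\sigma$ is single-valued, and apply Proposition~\ref{prop:anosov}.
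\end{proof}

\section{Plugs on framed surface bundles}

We call a fibered class $\phi\in H^1(P;\Q)$ rationally framed if the Euler class of its fibration is torsion. This property passes to finite covers.

\begin{proposition}\label{prop:plug}
Let $\phi$ be a rationally framed fibered class on $P$, whose fiber $F$ has boundary and negative Euler characteristic. There is $\epsilon\in H^1(\partial P;\Q)$ with the following property. For each finite cover $P'$ there are a neighborhood $\mathcal U$ of $\phi$ in $H^1(P';\R)$ and a number $N_0$ such that, for all rational $u\in\mathcal U$ and all integers $N\ge N_0$, the manifold $P'$ carries a plug with boundary classes $Nu+\epsilon$. Its Reeb field is transverse to the fibers of $\phi$.
\end{proposition}

\begin{proof}
Represent $\phi$ by a non-singular closed form that is linear on the collars. On each boundary torus choose a rational $\nu$ with $\nu\wedge\phi>0$. Give $\ker\phi$ a complex structure, compatible with its orientation, for which $dv+i\nu$ is complex linear near $\partial P$. A tensor power of this line bundle is trivial. Hence there is a nowhere zero multivalued complex linear form $\eta$ on $\ker\phi$. After a homotopy,
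\[
\eta=e^{2\pi i\int\epsilon}(dv+i\nu)\quad\text{near }\partial P
\]
for a rational class $\epsilon$. The Poincar\'e--Hopf theorem gives $\epsilon(\partial F)=\chi(F)$.

Let $\lambda$ be a $1$-form equal to $v\nu-\epsilon$ near $\partial P$. On each fiber $d\lambda$ is positive near the boundary and has integral $-\chi(F)>0$. As in \cite{TW}, we correct $\lambda$ in the interior of each fiber and use a partition of unity on the base circle, so that $d\lambda$ becomes an area form on every fiber. Extend $\eta$ to $TP$ by requiring it to vanish on $\ker d\lambda$. Its formula near $\partial P$ is unchanged.

Represent $H^1(P';\R)$ by a space of closed forms that are linear on the collars and include $\phi$, and put
\[
\alpha=Nu-\lambda,\qquad \sigma=e^{2\pi iN\int u}\,\eta .
\]
With $\beta=\re(e^{i\vartheta}\sigma)$ we have
\[
\alpha\wedge d\alpha=-N\,u\wedge d\lambda+O(1),\qquad
\beta\wedge d\beta=2\pi N\,u\wedge\re\eta\wedge\im\eta+O(1),
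\]
uniformly for $u$ near $\phi$. For large $N$ the first form is negative and the second is positive. The Reeb field spans $\ker d\lambda$, and near the boundary we have \eqref{eq:model} with $\rho=Nu+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If the Reeb field is transverse to the fibers and lies in $\xi_+$, then $\xi_+$ cuts the fibers in an oriented line field. So $f$ is framed.

Conversely, if $f$ is framed, then $\eta$ above can be taken single-valued. Take for $u=\phi$ the integral class of the fibration. Then $\sigma$ is single-valued, and different $N$ give different boundary classes $N\phi+\epsilon$. Each boundary torus has an orientation-reversing automorphism that preserves its boundary class. Use these maps to attach a second copy of the plug, changing only that copy as in Lemma~\ref{lem:glue}. Proposition~\ref{prop:anosov} completes the proof.
\end{proof}

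For products no largeness is needed. The next lemma extends the construction on trivial bundles in \cite{PS}.

\begin{lemma}\label{lem:product}
Let $P=F\times S^1$, where $F$ is connected, has boundary, and $\chi(F)<0$. Let $h$ be the circle fiber. Suppose that $\rho\in H^1(\partial P;\Q)$ takes the same value $k>0$ on $h$ in every boundary torus, and that $\rho(\partial F)=\chi(F)$. Then $P$ carries a plug with boundary classes $\rho$.
\end{lemma}

\begin{proof}
Let $\theta\in\R/\Z$ be the circle coordinate. On the $j$-th torus write $\rho=k\,d\theta+\rho_j\nu$, with $\nu(h)=0$ and $\nu(\partial_jF)=1$. Since $\sum\rho_j=\chi(F)<0$, we can choose on $F$ a multivalued positive coframe $\eta$ and a primitive $\lambda$ of an area form, with boundary values $e^{2\pi i\rho_j\int\nu}(dv+i\nu)$ and $(v-\rho_j)\nu$. Take $\alpha=k\,d\theta-\lambda$ and $\sigma=e^{2\pi ik\theta}\eta$. The error terms in the computation above are now $3$-forms pulled back from $F$, so they vanish.
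\end{proof}

\section{Modifying the boundary classes by finite covers}

In this section the interior of $P$ is a cusped hyperbolic manifold of finite volume. We use three known facts.

\begin{itemize}
\item[(S)] Finitely generated subgroups $H$ of finite-volume hyperbolic $3$-manifold groups are separable \cite{Agol,Wise}. Thus any compact subset of the cover corresponding to $H$ embeds in an intermediate finite cover \cite{Sco}.
\item[(Q)] In a closed hyperbolic $3$-manifold, any two points at infinity are separated by an embedded lift of a closed quasi-Fuchsian surface \cite{KM}, \cite[Theorem 1.1]{CF}. For any slope on a cusp of $P$, there is a cusped quasi-Fuchsian surface in $P$ all of whose boundary curves are multiples of that slope \cite[Theorem 1.2]{CF}.
\item[(C)] Let $Q<\pi_1P$ be relatively quasiconvex and let $A$ be a maximal parabolic subgroup. If $Q\cap A<B<A$ and all elements of $B\setminus Q$ are sufficiently long, then $\langle Q,B\rangle=Q*_{Q\cap A}B$, and this group is relatively quasiconvex \cite[Theorem 1.1]{MP}.
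\end{itemize}

\begin{lemma}[Three values]\label{lem:three}
Let $T\subset\partial P$ and $0\ne a\in H^1(T;\Q)$. There are a finite cover $P'$ and a class $\hat a\in H^1(P';\Q)$ that restricts to $\pm a$ on a non-empty set of tori over $T$, and to zero on all other boundary tori.
\end{lemma}

\begin{proof}
Take a surface $S$ as in (Q) for the slope $\ker a$. Let $Q=\pi_1S$, with boundary elements $c_1,\dots,c_k$, and let $A_j\cong\Z^2$ be the maximal parabolic subgroup containing $c_j$. Applying (C) $k$ times, we find finite index subgroups $B_j=\langle c_j,b_j\rangle<A_j$ such that $H=\langle Q,B_1,\dots,B_k\rangle$ is the amalgam of $Q$ with the $B_j$ along the $\langle c_j\rangle$. Each step is legitimate: before the $j$-th step $c_j$ fixes a unique vertex of the Bass--Serre tree, so its centralizer in the group built so far is $\langle c_j\rangle$.

Each $B_j$ fixes a unique vertex of the final tree. Hence $H\cap A_j=B_j$, and the $B_j$ are pairwise non-conjugate in $H$. So $S$ lifts to the $H$-cover with its boundary curves on $k$ distinct tori $T_j$, where $\pi_1T_j=B_j$.

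There is a homomorphism $H\to\Z^k$ that kills $Q$ and sends the $b_j$ to a basis. Passing to the preimage of a sublattice replaces the $b_j$ by any positive powers we like. We may therefore assume that $|a(b_j)|=w$ for all $j$. By (S), the union of the $T_j$ embeds in a finite cover $P'$. The class dual to the lifted surface vanishes on $c_j$ and equals $\pm1$ on $b_j$, so it restricts to $\pm a/w$ on $T_j$. It vanishes on the other boundary tori. Multiply it by $w$.
\end{proof}

\begin{lemma}[Reversing one boundary torus]\label{lem:reverse}
Let $\phi$ be a rationally framed fibered class on $P$, let $T\subset\partial P$, and let $\delta>0$. There are a finite cover $P'$, a torus $T'$ over $T$, and a rationally framed fibered class $\psi\in H^1(P';\Q)$ with the following properties.
\begin{enumerate}
\item On each boundary torus $T''$ we have $\psi=s(T'')\,\phi$, where $|s(T')+1|<\delta$ and $|s(T'')-1|<\delta$ for $T''\ne T'$.
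\item Over each boundary torus of $P$, the weighted average of $s$ is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may first replace $P$ by a finite cover and rescale $\phi$. So assume that the monodromy has at least three prongs at each boundary circle, and that it fixes all boundary circles, singular points and prongs. Collapsing the boundary circles gives a pseudo-Anosov map of a closed surface, with hyperbolic mapping torus $\bar P=\HH^3/\Gamma$. Let $Y$ generate the suspension flow, and write $\phi=d\tau$ with $\phi(Y)=1$. We recover $P$ by blowing up some singular orbits. Blowing up all of them gives a manifold $P^\circ$ on which $Y$ is smooth.

\smallskip\noindent\textit{Step 1: reversing the flow near an orbit.}
Let $\gamma$ be the singular orbit corresponding to $T$. In a small tube $U$ about $\gamma$, of constant radius in the singular flat metrics of the fibers, we have $Y=\partial_\tau+Z$, where $Z$ is a planar saddle field independent of $\tau$. To \emph{reverse} $Y$ in a lift of $U$ is to replace it there by
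\[
Y'=Y-2\zeta\,\partial_\tau ,
\]
where $\zeta$ is a radial cut-off function supported in $U$ and equal to $1$ near $\gamma$.

Let $g\in\Gamma$ represent $\gamma$, and let $\tilde U\subset\HH^3$ be the $g$-invariant lift of $U$. Let $p\colon\HH^3\to\R$ be the nearest point projection to the axis of $g$, scaled so that $p(gx)=p(x)+1$. Reverse $Y$ in $\tilde U$ only. We claim that along every orbit segment of $Y'$ of duration $L$,
\begin{equation}\label{eq:est}
\Delta\tau-2\Delta p=L+O(1),
\end{equation}
with a constant independent of $L$.

Consider first an orbit of $Y$. Let $d(\tau)$ be its flat distance, in the fiber at height $\tau$, from the core of $\tilde U$. The flat metrics differ by affine maps, so the geodesic realizing this distance does not depend on $\tau$. Thus
\[
d(\tau)=\sum_i\big(e^{2\kappa\tau}x_i^2+e^{-2\kappa\tau}y_i^2\big)^{1/2},
\]
where $e^\kappa$ is the stretch factor. This function is convex, and is comparable to $e^{\kappa\tau}\sum|x_i|+e^{-\kappa\tau}\sum|y_i|$. So the orbit meets $\tilde U$ in an interval, and for each $d_0$ it spends a bounded time in $\{d\le d_0\}\setminus\tilde U$. Orbits of $Y$ are uniform quasi-geodesics, because $\tau$ is coarsely Lipschitz. For large $d_0$, the at most two parts of the orbit in $\{d>d_0\}$ are far from the axis, and so have bounded projection to it. Hence $\Delta p=O(1)$ on segments outside $\tilde U$, while $\Delta\tau$ is their duration.

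Reversal does not affect the planar motion in $\tilde U$. So an orbit of $Y'$ also meets $\tilde U$ in an interval, and spends a bounded time there with $\zeta\ne1$. On this interval $\Delta\tau$ is minus the duration, up to $O(1)$. Also $\Delta p=\Delta\tau+O(1)$ there, since $p-\tau$ is $g$-invariant. Adding the at most three parts of the segment gives \eqref{eq:est}.

\smallskip\noindent\textit{Step 2: a sparse surface.}
By (Q) there is a closed quasi-Fuchsian surface $S$, with group $Q$, whose lift $\tilde S$ separates the endpoints of $g$. Then $p(\tilde S)$ is bounded. By Klein's combination theorem, $H_0=\langle Q,g^m\rangle$ equals $Q*\langle g^m\rangle$ for some $m>0$, which we fix. Put $W=\bigcup_jg^{mj}\tilde S$. With the appropriate co-orientation, every path $c$ satisfies
\begin{equation}\label{eq:wall}
m\,(c\cdot W)=\Delta p+O(1).
\end{equation}
Here and below, a point lying on a translate of $\tilde S$ is counted on its positive side.

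Fix a large $L$. Let $L'$ bound the diameter of orbit segments of duration $L$, whichever lifts of $U$ are reversed. The $H_0$-translates of $\tilde S$ and $\tilde U$ are indexed by the vertices of the Bass--Serre tree of $H_0$. Up to $H_0$, only finitely many pairs of them lie within distance $L'$ of each other. The path in the tree joining such a pair turns, at each interior $Q$-vertex, by a non-trivial element of $Q$. Choose a finite index subgroup $Q'<Q$ that contains none of these finitely many elements or their inverses, and let $H=Q'*\langle g^m\rangle$. If two $H$-translates are within distance $L'$, the path joining them has no interior $Q$-vertex. Hence any family of $H$-translates that are pairwise within distance $L'$ lies in the star of a single $\langle g^m\rangle$-vertex.

By (S), the $L'$-neighborhood of the image of $\tilde S\cup\tilde U$ in $\HH^3/H$ embeds in a finite cover $\bar P'=\HH^3/\Gamma'$. Its degree can be taken arbitrarily large. This cover contains the immersed surface $S'=\tilde S/Q'$, and a lift $\gamma'$ of $\gamma$ of degree $m$ with tube $U'$. By construction:
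\begin{quote}
the lifts of $S'$ and $U'$ that meet a given set of diameter at most $L'$ in $\HH^3$ all belong to one $\Gamma'$-translate of $W\cup\tilde U$.
\end{quote}

\smallskip\noindent\textit{Step 3: the class.}
Let $b\in H^1(\bar P';\Z)$ be dual to $S'$, and let $\psi_0=\phi-2mb$. Then $b(\gamma')=1$, so $\psi_0(\gamma')=-\phi(\gamma')$. Reverse $Y$ in $U'$. By the displayed property, \eqref{eq:est} and \eqref{eq:wall}, every orbit segment $c$ of $Y'$ of duration $L$ satisfies
\[
|\Delta\tau-2m\,(c\cdot S')-L|\le C ,
\]
where $C$ is independent of $L$ and of the cover. Concatenating segments, we see that the average of $\psi_0$ along long orbit segments is asymptotically within $C/L$ of $1$.

Let $\bar b\in H^1(\bar P;\Q)$ be the push-forward of $b$ divided by the degree of the cover. It is dual to $[Q:Q']\,[S]/\deg$, so it tends to zero as the degree grows with $L$ fixed. Put $\psi=\psi_0+2m\bar b$. Its push-forward, divided by the degree, is $\phi$. Choose $L$ large, and then the degree large. Then the average of $\psi$ along long orbit segments of $Y'$ is as close to $1$ as we wish.

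Let $P'$ and $P'^\circ$ be the induced covers of $P$ and $P^\circ$, and let $T'$ correspond to $\gamma'$. The class $\psi$ vanishes on the meridians of the singular orbits, so it is a multiple of $\phi$ on each boundary torus. Evaluating on the singular orbits gives (1), and the value of the push-forward gives (2).

Averaging a closed form representing $\psi$ along the flow of $Y'$, as in \cite{Sch}, gives a closed form on $P'^\circ$ with $\psi(Y')>0$. This defines a fibration whose fibers meet the boundary in meridians, so it extends to $P'$. Outside $U'$ the forms $(1-s)\phi+s\psi$, $0\le s\le1$, are all positive on $Y$. Their kernel foliations extend by meridian discs over the interior singular orbits, continuously in $s$. Hence the tangent plane fields of the two fibrations of $P'$ are homotopic outside a collar of $T'$. They have the same Euler class, so $\psi$ is rationally framed.
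\end{proof}

\section{Matching the boundary classes on closed bundles}

We now prove Theorem~\ref{thm:B}. The JSJ pieces of $M$ are the mapping tori of the components of the monodromy, and the hyperbolic pieces are those of the pseudo-Anosov components. After passing to a finite cover we may assume the following.
\begin{enumerate}
\item[(i)] No JSJ torus has the same piece on both sides.
\item[(ii)] The restriction $H^1(M;\Q)\to H^1(T;\Q)$ is onto for every JSJ torus $T$.
\item[(iii)] The monodromy preserves each complementary subsurface and each reducing curve, and is isotopic to the identity on each periodic component.
\end{enumerate}
For (i), take the double cover that makes the JSJ graph bipartite. For (ii), recall that $\pi_1M$ is virtually special \cite{PW}, hence virtually residually finite rationally solvable \cite{AgolF}. So each reducing curve has a lift that is non-zero in the rational homology of some finite cover. In a regular cover dominating these finitely many covers, all lifts of all reducing curves have this property. The fibration class vanishes on the reducing curve of $T$ but not on $T$, so (ii) follows. Both properties persist in further covers, and (iii) is achieved last by a cyclic cover. Let $\phi$ be the primitive class of the resulting fibration.

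Identify $E=H^1(M;\Q)$ with $\Q^b$, with the sup norm $|\cdot|$. We will rescale the basis by a small rational factor, so that the classes with $|u|\le 20$ are small. Only finitely many smallness conditions occur, and they do not depend on the scale. We then fix an integer $D$ such that $\frac1D\Z^b$ contains the finitely many rational vectors chosen below. Finally $N$ is a large integer, and
\[
t=1/N,\qquad \Lambda=\tfrac tD\,\Z^b,\qquad \mu(u)=\max(10-|u|,0)\quad(u\in\Lambda).
\]
A function on $\Lambda$ is $O(t)$ if it is pointwise bounded by $Ct$, with $C$ independent of $N$. For a finitely supported function $g$ on $\Lambda$, let $[g]_T$ be its push-forward under $u\mapsto\pm N(\phi+u)|_T$.

A function $g\ge0$ on $\Lambda$, depending on $N$, is a \textbf{target} if it is supported in $|u|\le11$, has the same sum as $\mu$, and satisfies $g=\mu+O(t)$.

\begin{proposition}\label{prop:hyp}
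Let $P$ be a hyperbolic piece, and let $g^T$ be a target for each $T\subset\partial P$. For large $N$ there is a mixture over $P$ with distributions $[g^T]_T$.
\end{proposition}

\begin{proposition}\label{prop:seif}
Let $B$ be a component of the union of the Seifert pieces. For large $N$ there are mixtures over the pieces of $B$ whose distributions agree on each interior JSJ torus of $B$, and equal $[g^T]_T$ for some target $g^T$ on each $T\subset\partial B$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose mixtures over the Seifert pieces by Proposition~\ref{prop:seif}. This gives a target on each torus between a Seifert piece and a hyperbolic piece. On each torus between two hyperbolic pieces take the target $\mu$. Now apply Proposition~\ref{prop:hyp} and Lemma~\ref{lem:assembly}.
\end{proof}

For the first proposition we need an elementary lemma. Write $\delta_u$ for a point mass, and $\Delta_ag=g(\cdot+a)+g(\cdot-a)-2g$. The \textbf{moment} of $g$ is $\sum_u g(u)\,u$.

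\begin{lemma}\label{lem:diff}
Let $g$ be supported in $|u|\le8$, with zero sum and zero moment. Then $g=\sum_a\Delta_ah_a$, where each $a\in\Lambda$ is parallel to some $e_i$ or $e_i+e_j$ and has $|a|\le\frac12$, each $h_a$ is supported in $|u|\le\frac{17}2$, and $\sum_a\|h_a\|_\infty\le C\|g\|_\infty$. Here $N$ is large and $C$ is independent of $N$.
\end{lemma}

\begin{proof}
Let $n=DN$. Identify $\Lambda$ with $\Z^b$, and functions with Laurent polynomials in $z_1,\dots,z_b$. For a monomial $X$, multiplication by $X+X^{-1}-2$ is a second difference, which we denote by $\Delta_X$.

A function with zero sum on the box $|u|\le8$ can be written as $\sum_i(z_i-1)g_i$, with $g_i$ supported in the box and of sup norm at most $Cn$ times that of the function. To see this, average over the box in one variable at a time, and take partial sums of the successive differences. The sum of $g_i$ is the $i$-th coordinate of the moment. For our $g$ we can therefore repeat the step, and get
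\[
g=\sum_{i,j}(z_i-1)(z_j-1)g_{ij},\qquad \|g_{ij}\|_\infty\le Cn^2\|g\|_\infty .
\]

Put $k=\lfloor n/20\rfloor$, $l=2k+1$, $A_i=l^{-1}\sum_{|j|\le k}z_i^j$ and $A=\prod_iA_i^2$. Since $1-A_i=-l^{-1}\sum_{j=1}^k\Delta_{z_i^j}$, telescoping shows that $(1-A)g$ has the required form. Since $(z_i-1)A_i=l^{-1}z_i^{-k}(z_i^l-1)$, we have
\[
Ag=\sum_{i,j}(z_i^l-1)(z_j^l-1)\tilde g_{ij},\qquad \|\tilde g_{ij}\|_\infty\le C\|g\|_\infty .
\]
We conclude with the identities
\[
(X-1)^2=X\Delta_X,\qquad 2(X-1)(Y-1)=X\Delta_{XY}-XY\Delta_X-\Delta_Y .
\]
The supports grow by at most $10k\le n/2$ lattice steps in each direction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Let $\epsilon$ be given by Proposition~\ref{prop:plug}. Using (ii), extend each $\epsilon|_T$ to a class $\epsilon^T\in E$. Say that a mixture \emph{realizes} a family $(f^T)$ of functions on $\Lambda$ if its distribution over each $T$ is $[f^T(\cdot-t\epsilon^T)]_T$. Replace each $g^T$ by $g^T(\cdot+t\epsilon^T)$. This is still $\mu+O(t)$, and is supported in $|u|\le12$. We must realize the family $(g^T)$.

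\smallskip\noindent\textit{The available operations.}
For $|u|\le10$, the \emph{basic plug} on $P$ with boundary classes $N(\phi+u)+\epsilon$ realizes the family whose components all equal $\delta_u$. Choose $C_0$ so that $\mu'=\max(\mu-C_0t,0)$ satisfies $\mu'\le g^T$ for all $T$. We start with the mixture of basic plugs with weights $\mu'$. These weights are at least $\frac12$ on $|u|\le9$, so there we may alter them, or trade them for other plugs. This gives the following operations on the realized family. Any collection of them is allowed if, at each $u$, the coefficients have total size $O(t)$.

(a) \emph{Add a multiple of $\delta_u$, of either sign, to all components, where $|u|\le9$.}

(b) \emph{Add a positive multiple of $\Delta_a\delta_u$ to one component $T$, where $|u|\le9$, $|a|\le4$, and $a=sd$ with $d\in\{0,\pm1\}^b$.} If $d|_T=0$, this does not change the distribution. Otherwise let $\hat d$ be given by Lemma~\ref{lem:three} for $d|_T$. Trade the basic plug at $u$ for the average of the two plugs that Proposition~\ref{prop:plug} assigns to $\phi+u\pm s\hat d$. This adds a fixed positive multiple of $\Delta_a\delta_u$ to the component $T$, and nothing to the others. Only finitely many covers are involved, so these plugs exist once the basis of $E$ has been scaled down.

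If $|u|+|a|\le9$, the coefficient in (b) may also be negative. Indeed, subtract $\Delta_a\delta_u$ from all components by (a), and restore it on all but one by (b).

(c) \emph{Reversal at $T$.} With the scale now fixed, apply Lemma~\ref{lem:reverse} with $\delta<1$ and $\delta|\phi|<1$. Let $q_T$ be the weight of $T'$, and let $s_T=-s(T')>0$. Apply Proposition~\ref{prop:plug} to $\psi$. For some rational $0<r<\frac12$ and all $|u|\le2r$, it gives a plug with boundary classes $N(\psi+u)+\epsilon'$. Extend the values of $\epsilon'$ on the boundary tori to classes in $E$. As distributions ignore signs, each component of the family realized by this plug is a convex combination of point masses, located at
\[
u+(s(T'')-1)\phi+O(t)\quad\text{for }T''\ne T',\qquad
-u+(s_T-1)\phi+O(t)\quad\text{for }T' .
\]
The error terms are vectors in $\Lambda$ that do not depend on $u$. Trading the basic plug at $u$ for this one changes each component by a function of sum zero, supported in the ball of radius $3$. By Lemma~\ref{lem:reverse}(2), the moment of this change is
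\begin{equation}\label{eq:moment}
2q_T(s_T\phi-u)+O(t)\quad\text{on the component }T,\qquad O(t)\quad\text{on the others}.
\end{equation}

\smallskip\noindent\textit{Removing the remainder.}
The remainders $g^T-\mu'$ are non-negative, are $O(t)$, and have equal sums. We remove them in three steps.

First we move them into $|u|\le8$. For $|y|\le12$, let $a\in\{\pm4\}^b$ have the same signs as $y$, counting zero as positive. Then
\[
\delta_y=\Delta_a\delta_{y-a}+2\delta_{y-a}-\delta_{y-2a},\qquad |y-a|\le8,\quad|y-2a|\le8 .
\]
Since the remainders are non-negative, (b) supplies the first term for every $y$. The new remainders are $O(t)$, have equal sums, and are supported in $|u|\le8$.

Next we make their sums and moments zero. Let $\mathbf 1_r$ be the indicator function of $\{|u|\le r\}$ in $\Lambda$. Its sum $V$ is comparable to $t^{-b}$. Using (a) with an $O(t)$ multiple of $\mathbf 1_r$, make all sums zero. The moments form a vector of size $O(t)V$ in $\bigoplus_T\R^b$.

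Consider the operations (c) with coefficients $\mathbf 1_r(\cdot-x)$, for all $T$ and all $x=\pm re_i$. Consider also the operation (a) with coefficients $\mathbf 1_r(\cdot+\kappa\phi)-\mathbf 1_r$, where $\kappa>0$ is rational and $\kappa|\phi|<1$. Each of these changes the components by bounded functions of sum zero supported in $|u|\le3$. Divide their moments by $V$. By \eqref{eq:moment}, as $t\to0$ the results converge to the vectors
\[
2q_T(s_T\phi\mp re_i)\ \text{ in the summand }T,\qquad\text{and}\qquad -\kappa(\phi,\dots,\phi).
\]
The vectors of the first kind span a convex cone with $(\phi,\dots,\phi)$ in its interior. Together with the last one they therefore span $\bigoplus_T\R^b$ positively. This persists for small $t$, with uniformly bounded coefficients. So a combination of these operations with non-negative $O(t)$ coefficients cancels all the moments.

The remainders are now $O(t)$ and satisfy the hypotheses of Lemma~\ref{lem:diff}. They are removed by operations (b), with coefficients of both signs.
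\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seif}]
Index the pieces of $B$ by vertices $v$. By (iii) they are products $F_v\times S^1$, whose circle fibers $h_v$ satisfy $\phi(h_v)=1$. On an interior torus $T$ joining $v$ to $w$ we have
\[
h_w=h_v+n_T\,\partial_TF_v,\qquad n_T\ne0 ,
\]
and $n_T$ is unchanged when $v$ and $w$ are exchanged. Call $v$ \emph{outer} if its piece meets $\partial B$, and \emph{inner} otherwise. Outer vertices exist because $M$ has a hyperbolic piece. Below, $\sum_{T=vw}$ is the sum over the interior tori at $v$.

We first solve a linear system, of the kind familiar from the study of graph manifolds \cite{BS}. We claim that there are rational numbers $\ell_v$ and $m_T>0$ such that
\begin{equation}\label{eq:system}
\sum_{T=vw}\frac{\ell_w-\ell_v-m_TK_w}{n_T}=\chi(F_v)\qquad\text{for all inner }v,
\end{equation}
when all $K_w=1$. It suffices to show that the left sides take all possible values as $\ell$ varies freely and $m\ge0$. If not, Farkas' lemma gives a non-zero function $y$ on the vertices, vanishing at the outer ones, such that
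\[
\sum_{T=vw}\frac{y_w-y_v}{n_T}=0\ \text{ for every }v,\qquad \frac{y_v+y_w}{n_T}\le0\ \text{ for every interior }T .
\]
Take $v$ with $y_v=0$ that is adjacent to the support of $y$. The terms of the sum at $v$ are non-positive and not all zero, a contradiction.

Fix this $\ell$. For each inner vertex choose a torus leading one step closer to the outer vertices. The system \eqref{eq:system} is triangular in the corresponding unknowns $m_T$, with non-zero diagonal. So it has bounded positive rational solutions $m$, with the same $\ell$, for all rational $K_w$ close to $1$.

Given $u\in\Lambda$ with $|u|\le10$, put $K_v=(\phi+u)(h_v)+t\ell_v$, and take such a solution $m$. We prescribe a distribution of classes $x$ on each torus of the piece $v$, all with $x(h_v)=K_v$.
\begin{itemize}
\item On an interior torus $T=vw$, take $x(h_w)=-K_w$ with probability $tm_T/2$, and $x(h_w)=K_w$ otherwise. Up to sign, this is the same distribution as the one prescribed from the side of $w$.
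\item On a torus $T\subset\partial B$, take $x=(\phi+u+t\ell_v\phi)|_T$.
\end{itemize}
Let $I_v$ be the sum over the tori of $v$ of the mean values of $x(\partial_TF_v)$. The class $\phi+u$ vanishes on $\partial F_v$. Hence $I_v=O(t)$, and for inner $v$ equation \eqref{eq:system} gives $I_v=t\chi(F_v)$.

For outer $v$, fix one of its tori $T\subset\partial B$. By (ii) there is $z\in E$ with $z(h_v)=0$, $z(\partial_TF_v)\ne0$ and $|z|\le\frac12$. Adding $z$ or $-z$ to $x$ on $T$, with a suitable rational probability of size $O(t)$, makes $I_v=t\chi(F_v)$ here too.

The surface $F_v$ has a finite cover $F'$ in which the lifts of each boundary circle can be divided in these rational proportions. For instance, pass to a cover of positive genus, and then to a cyclic cover of sufficiently divisible degree dual to a non-separating closed curve. Assign the classes $\rho=Nx$ to the boundary tori of $F'\times S^1$ accordingly. Then $\rho(\partial F')=N\deg(F'\to F_v)\,I_v=\chi(F')$, so Lemma~\ref{lem:product} provides a plug.

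Take the mixture of these plugs with weights $\mu(u)$. The distributions agree on the interior tori. On $T\subset\partial B$ the distribution is $[g^T]_T$, where $g^T$ is obtained from $\mu$ by translating by $t\ell_v\phi$, and possibly moving an $O(t)$ fraction of each point mass by $\pm z$. This is a target.
\end{proof}

\section{Framed monodromies and consequences}\label{sec:examples}

A Dehn twist $\tau_c$ changes the winding number of a curve by its algebraic intersection with $c$ times the winding number of $c$ \cite{HJ}. A curve transverse to $V$ has winding number zero, so the groups $\Lambda_C$ of \cite{PS} consist of framed mapping classes. The monodromy of a fibered knot in $S^3$ is framed because the knot exterior has $H^2=0$.

In the other direction, suppose that $\Sigma$ has genus at least two. Let $a$ and $b$ be disjoint non-separating curves that cobound a subsurface of genus one. When they are oriented to be homologous, their winding numbers differ by $\pm2$ in every framing. The map $\tau_a\tau_b^{-1}$ acts trivially on homology, and changes by $\pm2$ the winding number of a curve that crosses each of them once. So it is not rationally framed, and by Theorem~\ref{thm:A} the hypothesis on $f$ in \cite{PS} cannot simply be dropped.

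\begin{proof}[Proof of Corollary~\ref{cor}]
We check the hypothesis of Theorem~\ref{thm:B}. Let $f$ be a pseudo-Anosov component, acting on a subsurface $\Sigma$.

(2) The group $H_2(M_f;\Q)$ is the fixed space of $f$ on $H_1(\Sigma;\Q)$. If $f$ fixes no non-zero class of the capped-off surface, this group is spanned by the boundary tori. The Euler class vanishes on them, so $f$ is rationally framed.

(1) Here $\Sigma$ has genus at most one. Genus zero is covered by (2). In genus one, $M_f$ embeds, preserving fibers, in an oriented torus bundle over the circle, whose vertical tangent bundle is trivial.

(3) The two fibrations, suitably co-oriented, match along the common torus, so the manifold is a surface bundle with reducible monodromy. The hyperbolic knot provides a pseudo-Anosov component. The Euler class vanishes on each knot exterior, and hence on each JSJ piece.
\end{proof}

\begin{thebibliography}{99}

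\bibitem{AgolF} I. Agol, \textit{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem{Agol} I. Agol, \textit{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{BST} T. Barthelm\'e, F. Salmoiraghi and C. C. Tsang, \textit{There is only one transitive Anosov flow (in dimension 3, with orientable foliations, up to bicontact padding and Goodman surgeries)}, arXiv:2611.00977.

\bibitem{BBMY} F. B\'eguin, C. Bonatti, B. Ma and B. Yu, \textit{Construction of Anosov flows on fibered hyperbolic 3-manifolds}, arXiv:2603.06105.

\bibitem{BBY} F. B\'eguin, C. Bonatti and B. Yu, \textit{Building Anosov flows on 3-manifolds}, Geom. Topol. 21 (2017), 1837--1930.

\bibitem{Bru} M. Brunella, \textit{Separating the basic sets of a nontransitive Anosov flow}, Bull. London Math. Soc. 25 (1993), 487--490.

\bibitem{BS} S. Buyalo and P. Svetlov, \textit{Topological and geometric properties of graph-manifolds}, St. Petersburg Math. J. 16 (2005), 297--340.

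\bibitem{CS} A. Calderon and N. Salter, \textit{Framed mapping class groups and the monodromy of strata of abelian differentials}, J. Eur. Math. Soc. 25 (2023).

\bibitem{CF} D. Cooper and D. Futer, \textit{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds}, Geom. Topol. 23 (2019), 241--298.

\bibitem{ET} Y. Eliashberg and W. Thurston, \textit{Confoliations}, Univ. Lecture Ser. 13, Amer. Math. Soc., 1998.

\bibitem{FW} J. Franks and R. Williams, \textit{Anomalous Anosov flows}, Lecture Notes in Math. 819, Springer, 1980, 158--174.

\bibitem{Goo} S. Goodman, \textit{Dehn surgery on Anosov flows}, Lecture Notes in Math. 1007, Springer, 1983, 300--307.

\bibitem{HT} M. Handel and W. Thurston, \textit{Anosov flows on new three manifolds}, Invent. Math. 59 (1980), 95--103.

\bibitem{Hoz} S. Hozoori, \textit{Strongly adapted contact geometry of Anosov 3-flows}, arXiv:2410.21208.

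\bibitem{HJ} S. Humphries and D. Johnson, \textit{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. 58 (1989), 366--386.

\bibitem{KM} J. Kahn and V. Markovic, \textit{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

\bibitem{Liu} Y. Liu, \textit{A criterion for virtual Euler class one}, preprint, 2024.

\bibitem{MP} E. Mart\'inez-Pedroza, \textit{Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. 3 (2009), 317--342.

\bibitem{Mit} Y. Mitsumatsu, \textit{Anosov flows and non-Stein symplectic manifolds}, Ann. Inst. Fourier 45 (1995), 1407--1421.

\bibitem{PS} T. Pinsky and F. Salmoiraghi, \textit{New Anosov flows via bicontact structures}, arXiv:2603.22250.

\bibitem{PW} P. Przytycki and D. Wise, \textit{Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

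\bibitem{Sch} S. Schwartzman, \textit{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

\bibitem{Sco} P. Scott, \textit{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem{TW} W. Thurston and H. Winkelnkemper, \textit{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{WZ} H. Wilton and P. Zalesskii, \textit{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010), 29--45.

\bibitem{Wise} D. Wise, \textit{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
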